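\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\de}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Reaction-diffusion model for a population structured in phenotype and space\\
Acceleration, position and profile of the invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invasion of a periodic environment of any dimension by a population
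structured in phenotype. Competition is nonlocal in the phenotype, extreme phenotypes
are unfit, and the mobility is a possibly unbounded function of the phenotype.

We first give a necessary and sufficient condition for the invasion to accelerate, and
prove the Freidlin-G\"artner formula when it does not. Next, for a large class of coercive
landscapes, we find the explicit formula which replaces it in the accelerating regime.

Our main result is a Liouville theorem for this regime. Up to a shift in time, there is
exactly one positive bounded entire solution whose total density is not bounded away from
zero, and it is periodic in space. In particular, there are no pulsating fronts. Every
solution with compactly supported initial datum converges to this entire solution at the
edge of its range. If the environment is homogeneous or nearly so, the convergence extends
to all but a vanishing fraction of the range.
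\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the model}

We are concerned with a population whose members have a position $x\in\R^N$ and a phenotype
$\theta\in\R^P$. Its density $u(t,x,\theta)$ solves
\begin{equation}\label{eq:main}
\dr_tu=a(\theta)\Delta_xu+\Delta_\theta u+u\big(r(x,\theta)-\rho(t,x)\big),
\qquad \rho(t,x):=\int_{\R^P}u(t,x,\sigma)\de\sigma,
\end{equation}
with
\begin{equation}\label{eq:IC}
u(0,\cdot,\cdot)=u_0\in C^0_c(\R^N\times\R^P),\qquad u_0\geq0,\qquad u_0\not\equiv0.
\end{equation}
Here $a$ is the mobility, $\Delta_\theta$ models mutations, and the fitness landscape $r$ is
periodic in~$x$. Individuals at the same place compete regardless of their phenotype, so the
equation has no comparison principle.

This is the model of Boutillon and Rossi~\cite{BR}, who treat $a\equiv1$ and introduce
variable mobility in their Section~2.5. They show that persistence is decided by the sign of
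a generalised principal eigenvalue $\lambda$. They also stress that this does not describe
what a persisting population does; for instance, they ask whether it approaches a stationary
state. We assume $\lambda>0$ and consider three questions:
\begin{enumerate}
\item \emph{Does the range of the population grow at a finite speed?}
\item \emph{At what time does the population reach a distant point?}
\item \emph{What does the solution look like at that time, and afterwards?}
\end{enumerate}
Section~\ref{ss:crit} answers the first question for an arbitrary mobility, and the second one
when the speed is finite. Sections~\ref{ss:pos} to~\ref{ss:wake} deal with accelerating
invasions. Informally, a few lineages evolve a very high mobility, make one long flight,
and evolve back to a viable phenotype. Their descendants are spread so evenly that whole
regions fill up simultaneously.

\subsection{Related models}

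\paragraph{The periodic Fisher-KPP equation.}
Without phenotype, the population spreads at a finite, direction-dependent speed given by the
formula of G\"artner and Freidlin~\cite{GF}; see also~\cite{Wei}. There are pulsating fronts in
every direction. Already in a homogeneous medium, the entire solutions which emanate from $0$
form an infinite-dimensional family~\cite{HN}.

\paragraph{Bounded mobility.}
When $a$ is constant and $r=r(\theta)$, spreading and convergence to a stationary state are
proved in~\cite{BJS}. Environmental gradients are treated in~\cite{ACR,ABR}, and small periodic
perturbations in~\cite{AP}. For a bounded set of phenotypes and $N=1$, the Freidlin-G\"artner
formula for~\eqref{eq:main} is due to Boutillon~\cite{Bou}; for finitely many phenotypes,
see~\cite{Gir}. In the finite-speed regime we follow the usual strategy of this literature,
which is to control $\rho$ by local values of $u$ and then compare with a local equation.

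\paragraph{Unbounded mobility.}
The case $a(\theta)=\theta$, $r\equiv1$ on a half-line is the cane toads equation. Its
acceleration at rate $t^{3/2}$ was predicted in~\cite{BCM} and studied in~\cite{BMR,BHR}.
Calvez, Henderson, Mirrahimi and Turanova~\cite{CHMT} showed, in a weak sense, that its front
is slower than the linearised equation predicts. Thus linear determinacy cannot be taken for
granted when $a$ is unbounded. The landscape $r\equiv1$ is excluded by our assumptions.

The closest work to ours is by Bouin, Chan, Henderson and Kim~\cite{BCHK}. They take $N=1$,
$a(\theta)=\theta$ and a homogeneous environment with a mortality increasing in $\theta$. They
find a linear regime when the mortality is strong, and an accelerating regime when it is weak.
In the latter, they determine the size of the range up to multiplicative constants. The use of
Riemannian heat kernel estimates for this model goes back to their paper. Here we obtain the
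sharp asymptotics of the range, the limiting profile and the classification of entire
solutions, in periodic landscapes of any dimension.

\paragraph{Heavy-tailed dispersal.}
Acceleration also occurs in scalar equations with heavy-tailed dispersal
kernels~\cite{Gar}. For fractional diffusion in a periodic medium, the rate does not depend on
the direction and is set by the periodic principal eigenvalue~\cite{CCR}. Flattening of
accelerating solutions is studied in~\cite{GHR}. Our results have the same flavour, but these
works rely on the comparison principle.

\section{Main results}

\subsection{Assumptions and arrival time}

We always assume the following.
\begin{enumerate}[label=(A),ref=(A)]
\item\label{A} The function $r\in L^\infty_{loc}(\R^N\times\R^P)$ is $1$-periodic in $x$. The
functions $a$ and $m$ are continuous on $\R^P$ and have positive infimum. For some $C,R_0>0$,
\[C^{-1}m(\theta)\leq-r(x,\theta)\leq Cm(\theta)\qquad\text{for }x\in\R^N,\ |\theta|\geq R_0.\]
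\end{enumerate}
Thus $m$ measures the mortality of extreme phenotypes. It may be bounded. A half-line of
phenotypes with Neumann condition fits this setting after an even reflection.

Let $\mcl:=a(\theta)\Delta_x+\Delta_\theta+r(x,\theta)$. This operator is symmetric, so its
generalised principal eigenvalue is
\begin{equation}\label{eq:lambda}
\lambda=\sup\Big\{\int \big(r\phi^2-a|\nabla_x\phi|^2-|\nabla_\theta\phi|^2\big)\ \Big/\
\phi\in C^\infty_c(\R^{N+P}),\ \|\phi\|_{2}=1\Big\}.
\end{equation}
\emph{Throughout the paper, we assume that $\lambda>0$.}

Fix $\gamma>0$ such that $r\leq-2\gamma$ for $|\theta|\geq R_0$, and set
\[\psi(\theta):=e^{-\sqrt{\gamma(1+|\theta|^2)}},\qquad \|f\|:=\sup|f|/\psi.\]
Solutions are strong solutions, in $W^{1,2}_{p,loc}$ for every finite $p$. An \emph{entire
solution} is a positive solution of~\eqref{eq:main}, defined for all $t\in\R$, such that $u$ and
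$\rho$ are bounded.

\begin{ppn}\label{ppn:T}
Problem~\eqref{eq:main}-\eqref{eq:IC} has a unique solution with $\|u(t)\|$ locally bounded in
$t\geq0$. It satisfies $0<u\leq C\psi$ for all $t>0$. Moreover, there is a function
$T:\R^N\to[1,+\infty)$ such that
\[\inf_{x\in\R^N,\ t\geq T(x)}\rho(t,x)>0,\qquad
\rho(t,x)\to0\quad\text{as }T(x)-t\to+\infty\text{ with }t\geq1.\]
\end{ppn}

These two properties determine $T$ up to a bounded function. We call $T(x)$ the \emph{arrival
time} at $x$. A precise normalisation is fixed in Section~\ref{s:T}.

\subsection{Criterion for acceleration}\label{ss:crit}

Let $\Sigma_R:=\R^N\times\{|\theta|<R\}$. For $p\in\R^N$, let $k_R(p)$ be the principal eigenvalue
of $\phi\mapsto e^{p\cdot x}\mcl(e^{-p\cdot x}\phi)$, acting on $x$-periodic functions on $\Sigma_R$
which vanish on $\dr\Sigma_R$. It is strictly increasing in $R$. We set
\[k(p):=\lim_{R\to+\infty}k_R(p)\in[\lambda,+\infty],\qquad
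F(x):=\sup_{p\in\R^N}\frac{p\cdot x}{k(p)}.\]

\begin{thm}\label{thm:crit}
We have $T(x)=F(x)+o(|x|)$ as $|x|\to\infty$. If there is $C>0$ such that
\begin{equation}\label{eq:form}
\forall\phi\in C_c^\infty(\R^P),\qquad\int a\phi^2\leq C\int\big(|\nabla\phi|^2+m\phi^2\big),
\end{equation}
then $F$ is a norm, so the population spreads at the finite speed $1/F(e)$ in each direction~$e$.
Otherwise $F\equiv0$, so the invasion accelerates in every direction.
\end{thm}

\subsection{Position of an accelerating invasion}\label{ss:pos}

To go further in the accelerating regime, we assume that the landscape is coercive and that the
coefficients are regular at infinity.
\begin{enumerate}[label=(B),ref=(B)]
\item\label{B} The functions $a$ and $m$ are $C^1$ functions of $s=|\theta|\in[0,+\infty)$, and
$m/a$ is strictly decreasing. As $s\to+\infty$,
\[m\to+\infty,\qquad\frac ma\to0,\qquad\frac{|a'|}a+\frac{|m'|}m=o(\sqrt m),\qquad
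\frac rm\to-1\ \text{ uniformly.}\]
\end{enumerate}
We then define
\begin{equation}\label{eq:D}
D(x):=\inf_{\xi>0}\big(\xi|x|+I(\xi)\big),\qquad
I(\xi):=2\int_0^{+\infty}\sqrt{\big(m(s)-\xi^2a(s)\big)^+}\de s.
\end{equation}
We also write $D(L)$ for the value of $D$ on the sphere $|x|=L$.

\begin{thm}\label{thm:pos}
Assume~\ref{B}. Then
\[T(x)\sim\frac{D(x)}\lambda\qquad\text{as }|x|\to\infty.\]
\end{thm}

The arrival time is therefore asymptotically isotropic, however anisotropic the landscape is.
Here are two examples.
\begin{itemize}
\item Let $a=(1+|\theta|)^b$ and $r\sim-|\theta|^q$, with $b,q>0$. The invasion accelerates if and
only if $b>q$. In that case, the range at time $t$ is asymptotically the ball of radius
\[\frac{(\beta\lambda t)^{1/\beta}}{(\nu\kappa)^{1/\nu}},\qquad\text{where}\quad
\beta=\frac{2+q}{2+b},\quad \nu=\frac{2+q}{b-q},\quad\kappa=2\int_0^1\sqrt{s^q-s^b}\de s.\]
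Indeed, $I(\xi)\sim\kappa\xi^{-\nu}$ as $\xi\to0$. The mobility of~\cite{BCHK} corresponds to $b=1$.
\item Let $a=e^{|\theta|}$ and $r=r_{max}-|\theta-O(x)|^2$ with $O$ bounded and periodic (Fisher's
geometric model). Then $D(x)\sim4\log^2|x|$, and the logarithm of the radius of the range is
equivalent to $\frac12\sqrt{\lambda t}$.
\end{itemize}

The spatial structure of the landscape enters Theorem~\ref{thm:pos} only through $\lambda$. Hence,
for given $a$ and $m$, the problem of optimising persistence raised in~\cite{BR} is the same as
that of optimising the invasion. For instance, rescaling $x$ in~\eqref{eq:lambda} shows, as
in~\cite{BR}, that shortening the period cannot increase $\lambda$. So fragmentation cannot
speed up the invasion at leading order.

\subsection{Profile of an accelerating invasion}\label{ss:prof}

We add a condition which keeps the model away from the threshold of Theorem~\ref{thm:crit}. It
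holds in both examples above.
\begin{enumerate}[label=(C),ref=(C)]
\item\label{C} $\displaystyle\limsup_{L\to+\infty}D(2L)/D(L)<2$.
\end{enumerate}

\begin{thm}\label{thm:prof}
Assume~\ref{B} and~\ref{C}.
\begin{enumerate}[label=$(\roman*)$]
\item Up to a translation in time, there is exactly one entire solution $U$ of~\eqref{eq:main}
whose total density has infimum $0$. It is $1$-periodic in $x$, and $\|U(t)\|=O(e^{\lambda t})$ as
$t\to-\infty$.
\item Let $u$ solve~\eqref{eq:main}-\eqref{eq:IC}. After a suitable translation of $U$ in time, we
have, for every $A>0$,
\[\lim_{|x|\to\infty}\ \sup_{1\leq t\leq T(x)+A}
\big\|u(t,x,\cdot)-U(t-T(x),x,\cdot)\big\|_{L^1(\R^P)}=0.\]
Moreover, $T(x+h)-T(x)\to0$ as $|x|\to\infty$, for every $h\in\Z^N$.
\end{enumerate}
\end{thm}

No smallness of the heterogeneity is required, and nothing is assumed about the dynamics at
densities of order one. The main difficulty is that distant occupied regions keep sending
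migrants, with a heavy-tailed distribution. We have to exclude entire solutions in which each
place is colonised from a more remote one, indefinitely.

\subsection{Long-time behaviour behind the front}\label{ss:wake}

The next result reduces the behaviour behind the front to that of the single solution $U$.

\begin{dfi}
Assume~\ref{B} and~\ref{C}. We say that the landscape is \emph{stable} if $U(t)$ converges locally
uniformly, as $t\to+\infty$, to a stationary state $u^*$, with total density~$\rho^*$, and if
the linearised equation
\begin{equation}\label{eq:lin}
\dr_tz=(\mcl-\rho^*)z-u^*\int_{\R^P} z\de\theta
\end{equation}
has no nonzero solution for $t\leq0$ such that $\sup_{t\leq0}\|z(t)\|<+\infty$.
\end{dfi}

\begin{thm}\label{thm:wake}
Assume~\ref{B} and~\ref{C}.
\begin{enumerate}[label=$(\roman*)$]
\item If the landscape is stable and $u$ solves~\eqref{eq:main}-\eqref{eq:IC}, then there is $c>0$
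such that
\[\lim_{t\to+\infty}\ \sup_{|x|\geq ct}\big\|u(t,x,\cdot)-U(t-T(x),x,\cdot)\big\|_{L^1(\R^P)}=0.\]
\item Every homogeneous landscape $r=r_0(\theta)$ is stable. In this case, up to a translation,
$U=\lambda\varphi(\theta)/(1+e^{-\lambda t})$, where $\varphi$ is the principal eigenfunction with
integral~$1$.
\item For such an $r_0$, there is $\eps>0$ such that every periodic landscape satisfying~\ref{B}
and $|r-r_0|\leq\eps m$ is stable.
\end{enumerate}
\end{thm}

Since the range grows superlinearly, the ball $|x|<ct$ is a vanishing fraction of it. Outside this
ball, Theorem~\ref{thm:wake} gives a positive answer to the question of convergence asked
in~\cite{BR}, for the landscapes in $(ii)$ and $(iii)$. Inside it, we only prove the bounds of
Proposition~\ref{ppn:T}. We do not claim that every periodic landscape is stable.

\section{Well-posedness and arrival time (Proposition~\ref{ppn:T})}\label{s:T}

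The diffusion generated by $a\Delta_x+\Delta_\theta$ consists of a Brownian motion in $\theta$ and a
time-changed Brownian motion in $x$, so it does not explode. The Feynman-Kac formula therefore
defines a positive semigroup $S_t=e^{t\mcl}$, which is the increasing limit of the Dirichlet
semigroups on balls. It also yields the comparison between bounded subsolutions and nonnegative
supersolutions of the linear equations below. Since $\Delta\psi\leq\gamma\psi$, we have
\begin{equation}\label{eq:psi}
\mcl\psi\leq C\psi\ \text{ everywhere},\qquad\mcl\psi\leq-\gamma\psi\ \text{ for }|\theta|\geq R_0.
\end{equation}
On each $\Sigma_R$, the operator $\mcl$ is uniformly elliptic with bounded coefficients. There we
freely use interior estimates, the local maximum principle and the Harnack
inequality~\cite[Chapter~VII]{Lie}.

\begin{lem}\label{lem:bound}
Problem~\eqref{eq:main}-\eqref{eq:IC} has a unique solution with $\|u(t)\|$ locally bounded, and
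$0<u\leq C_0\psi$ for $t>0$. Entire solutions satisfy the same bound, with $C_0$ depending only
on $a$, $R_0$, $\gamma$, the dimensions and $\sup_{\Sigma_{R_0+2}}|r|$.
\end{lem}

\begin{proof}
By~\eqref{eq:psi}, $\|S_tf\|\leq e^{Ct}\|f\|$, and $u\mapsto\rho u$ is locally Lipschitz for this
norm. This gives local existence and uniqueness. Regarding $\rho$ as a coefficient, we get
$0<u(t)\leq S_tu_0$, so the solution is global.

Fix $x_0\in\R^N$. Take smooth cutoffs $\zeta_1(x)$ and $\zeta_2(\theta)$ with values in $[0,1]$,
equal to $1$ for $|x-x_0|\leq1$ and $|\theta|\leq R_0+1$ respectively, and vanishing one unit
further. Set
\[n:=\int\zeta_2^4u\de\theta\leq\rho,\qquad Y:=\int\zeta_1^4n\de x,\qquad
Z:=\int\zeta_1^4n\rho\de x\geq cY^2.\]
We have $n\leq\int\zeta_2^2u\de\theta\leq\sqrt{n\rho}$. Hence
\[Y'=\int u\,\mcl(\zeta_1^4\zeta_2^4)-Z\leq C\int\zeta_1^2\sqrt{n\rho}\de x-Z
\leq C\sqrt Z-Z\leq C-\frac c2Y^2.\]
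So $Y$ is bounded independently of $x_0$, by a universal constant if $u$ is entire. Since
$\dr_tu\leq\mcl u$, the local maximum principle then bounds $u$ on $\overline\Sigma_{R_0}$. For
$|\theta|\geq R_0$, we compare $u$ with $C_0\psi$. If $u$ is entire, we compare it with
$C_0\psi+e^{-2\gamma(t-t_0)}\sup u$ and let $t_0\to-\infty$.
\end{proof}

From now on, $u$ is either the solution of~\eqref{eq:main}-\eqref{eq:IC}, considered for $t\geq1$, or
an entire solution. A \emph{translate} of $u$ is a function $u(t+t_0,x+h,\theta)$ with $h\in\Z^N$.
By Lemma~\ref{lem:bound}, any sequence of translates has a subsequence converging locally
uniformly to a solution. The convergence also holds in $L^1(\R^P)$, locally uniformly in $(t,x)$.

\begin{lem}\label{lem:small}
For all $\eps,R>0$, there is $\delta>0$ with the following property. If $u(t,x,\theta)\leq\delta$ for
some $|\theta|\leq R$, then $\rho(t,y)\leq\eps$ for all $|y-x|\leq R$.
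\end{lem}

\begin{proof}
Otherwise, a limit of translates, defined at least for $t>-1$, vanishes at some point at time
$0$ without vanishing identically at that time. This contradicts the strong maximum principle.
\end{proof}

For $\eps\in(0,\lambda)$, take a ball of $\R^{N+P}$ whose Dirichlet principal eigenvalue exceeds
$\lambda-\eps/2$. Let $\phi_\eps$ be the corresponding eigenfunction with integral $1$, and set
\[M_\eps(t,x):=\int u(t,\lfloor x\rfloor+y,\theta)\,\phi_\eps(y,\theta)\de y\de\theta,\]
where $\lfloor x\rfloor\in\Z^N$ is the integer part of $x$. By Green's formula, whose boundary term
has a favourable sign, and Lemma~\ref{lem:small}, there is $\delta_\eps>0$ such that
\begin{equation}\label{eq:growth}
\dr_tM_\eps\geq(\lambda-\eps)M_\eps\qquad\text{whenever }M_\eps\leq2\delta_\eps.
\end{equation}
Hence there is $T_\eps(x)<+\infty$ such that $M_\eps(t,x)\geq\delta_\eps$ if and only if
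$t\geq T_\eps(x)$. For the Cauchy problem we take $T_\eps\geq1$, while for an entire solution
$T_\eps(x)$ may be $-\infty$. We define
\[T:=T_{\lambda/2}.\]

\begin{lem}\label{lem:T}
Let $R>0$ and $\eps\in(0,\lambda)$. For $x,y\in\R^N$ and $|\theta|\leq R$:
\begin{enumerate}[label=$(\roman*)$]
\item $u(t,x,\theta)\geq c_R>0$ for $t\geq T(x)$;
\item $u(t,x,\theta)\leq C_{R,\eps}\,e^{(\lambda-\eps)(t-T(x))}$ for all $t$;
\item $T(y)\leq T(x)+C(1+|x-y|)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t\geq T_\eps(x)$, then $\rho(t,\cdot)$ exceeds a fixed positive constant at a bounded distance
from $x$. By Lemma~\ref{lem:small}, $(i)$ holds with $T_\eps$ in place of $T$. The Harnack
inequality,~\eqref{eq:growth} and the boundedness of $u$ give
\[u(t,x,\theta)\leq CM_\eps(t+1,x)\leq Ce^{(\lambda-\eps)(t-T_\eps(x))}.\]
Combining the lower bound for $\eps$ with the upper bound for $\lambda/2$, we find
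$T\leq T_\eps+C_\eps$. This proves $(ii)$. Finally, if $t\geq T(x)$ and $|x-y|\leq1$, then
$u(t+1,y,0)\geq c$ by $(i)$ and the Harnack inequality. So $T(y)\leq t+C$ by $(ii)$, and $(iii)$
follows by iteration.
\end{proof}

Proposition~\ref{ppn:T} follows from these three lemmas. They also show that an entire solution
satisfies $\inf\rho=0$ if and only if $T$ is finite at one point, and then $T$ is finite everywhere.

\section{Criterion for acceleration (Theorem~\ref{thm:crit})}

We recall some standard facts. The function $k_R$ is smooth and convex, and it is even because
$\mcl$ is symmetric. Comparison with constant coefficients gives $k_R(p)\geq|p|^2\inf a-C_R$.
Moreover $k(0)=\lambda$: one inequality follows by cutting off the periodic eigenfunction
in~\eqref{eq:lambda}, as in~\cite[Section~4]{BR}, and the other by comparison with Dirichlet
eigenvalues in balls. Thus $k\geq\lambda$, and $F$ is a finite seminorm. We denote by $\phi_{R,p}$
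the positive eigenfunction associated with $k_R(p)$, normalised by $\phi_{R,p}(0,0)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We bound $T$ from both sides and then determine when $F$ vanishes.

\paragraph{Step 1. Lower bound for $T$.}
Assume $k(p)<+\infty$. By the Harnack inequality, a subsequence of $\phi_{R,p}$ converges, as
$R\to+\infty$, to a positive periodic eigenfunction $\phi_p$. Comparison yields
$u\leq Ce^{k(p)t-p\cdot x}\phi_p$. By Lemma~\ref{lem:T}~$(i)$, $k(p)T(x)\geq p\cdot x-C_p$.
Therefore $\liminf_{s\to+\infty}T(se)/s\geq F(e)$ for every $e\in\R^N$.

\paragraph{Step 2. Growth of the linear problem along a ray.}
Let $v\in\R^N$ satisfy $F(v)<1$. Then $k(p)-p\cdot v\geq(1-F(v))\lambda$ for all $p$. The functions
$p\mapsto k_R(p)-p\cdot v$ increase with $R$ and have compact sublevel sets. Hence, for some $R$
and all small $\eps>0$,
\[\inf_p\big(k_R(p)-p\cdot v\big)\geq4\eps.\]
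Take $w_0\in C_c^0(\Sigma_R)$ nonnegative, with $w_0(0,0)>0$. Let $w$ solve $\dr_tw=\mcl w$ in
$\Sigma_R$, with Dirichlet condition and initial datum $w_0$. We claim that
\[\frac1t\log\int_{\Sigma_R}e^{p\cdot x}w(t)\longrightarrow k_R(p)\qquad\text{for all }p.\]
By symmetry, this integral equals $\int w_0\,S^R_t[e^{p\cdot x}]$, where $S^R$ is the Dirichlet
semigroup. By the Hopf lemma, $S^R_1[e^{p\cdot x}]$ lies between two positive multiples of
$e^{p\cdot x}\phi_{R,-p}$. The claim follows.

As $k_R$ is finite and differentiable, the G\"artner-Ellis theorem~\cite[Theorem~2.3.6]{DZ} gives
\[\liminf_{t\to+\infty}\frac1t\log\int_{|x-tv|<\eps t}w(t)\geq\inf_p\big(k_R(p)-p\cdot v\big)\geq4\eps.\]
So, for large $t$, we have $w(t)\geq e^{3\eps t}$ at some point with $|x-tv|<\eps t$. Let
$\tilde w\geq w$ solve the same problem in $\Sigma_{R+1}$. By the Harnack inequality, there are
$\tau>0$ and $h\in\Z^N$ such that
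\begin{equation}\label{eq:ray}
|h-\tau v|\leq2\eps\tau,\qquad e^{-2\eps\tau}\tilde w(\tau,x,\theta)\geq w_0(x-h,\theta).
\end{equation}

\paragraph{Step 3. Upper bound for $T$.}
By Lemma~\ref{lem:small}, $\rho\leq\eps+Cu$ in $\Sigma_{R+1}$. Thus $u$ is a supersolution there of
the local equation $\dr_tf=\mcl f-\eps f-Cf^2$. For small $\eta>0$, the function
$\eta e^{-2\eps t}\tilde w$ is a subsolution for $t\in[0,\tau]$, and $u(1)\geq\eta w_0$.
Using~\eqref{eq:ray} and periodicity, we obtain by induction
\[u(1+n\tau,x,\theta)\geq\eta w_0(x-nh,\theta),\qquad n\in\mathbb N.\]
Lemma~\ref{lem:T}~$(ii)$ gives $T(nh)\leq n\tau+C$. By $(iii)$,
$\limsup_{s\to+\infty}T(sv)/s\leq1+C\eps$, with $C$ independent of $\eps$. We let $\eps\to0$ and
rescale $v$. Together with Step~1, this shows that $T(se)/s\to F(e)$ for every $e$. The
convergence is uniform for $|e|=1$, again by $(iii)$.

\paragraph{Step 4. The dichotomy.}
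If $r$ is replaced by a function $V(\theta)$, then $k(p)$ becomes
\[\sup\Big\{\int_{\R^P}\big((|p|^2a+V)\phi^2-|\nabla\phi|^2\big)\ \Big/\
\phi\in C_c^\infty(\R^P),\ \|\phi\|_2=1\Big\}.\]
By~\ref{A}, $-Cm\leq r\leq C-m/C$ everywhere, for some $C$. The first inequality shows
that~\eqref{eq:form} holds as soon as $k(p)<+\infty$ for one $p\neq0$. The second shows
that~\eqref{eq:form} implies $k(p)<+\infty$ for all small $p$. This is the stated alternative.
\end{proof}

\section{Position of the invasion (Theorem~\ref{thm:pos})}

From now on, we assume~\ref{B}. Unless otherwise stated, lengths of paths in $\R^{N+P}$ are
measured in the Agmon metric~\cite{Agm}
\[m(\theta)\Big(\frac{|\mathrm dx|^2}{a(\theta)}+|\mathrm d\theta|^2\Big).\]
We set
\[\ell(s):=\int_0^s\sqrt m,\qquad\xi_H:=\sqrt{m(H)/a(H)}.\]
The function $H\mapsto\xi_H$ decreases to $0$. When $|\theta|=H$, the segment from $(x,\theta)$ to
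$(x+h,\theta)$ has length $\xi_H|h|$.

\begin{lem}\label{lem:D}
The function $L\mapsto D(L)$ is concave and nondecreasing, $D(0)=0$, and
\[D(L)/L\to0,\qquad D(L)/\log L\to+\infty\qquad\text{as }L\to+\infty.\]
Given $R>0$, for large $|x|$ there is a path of length $D(x)$ from $(0,0)$ to $(x,0)$ which meets
$\Sigma_R$ only along an initial and a final arc, of lengths bounded independently of $x$.
\end{lem}

\begin{proof}
All the stated properties of $D$ but the last one are immediate from~\eqref{eq:D}. Next,
$I(\xi_H/2)\geq\sqrt3\,\ell(H)$, while $\log(1/\xi_H)=o(\ell(H))$ by~\ref{B}. So, for every $K$, we
have $I(\xi)\geq K\log(1/\xi)-C_K$, whence $D(L)\geq K\log L-C'_K$.

For large $|x|$, the infimum in~\eqref{eq:D} is attained at some $\xi=\xi_H$, and
$\xi\leq D(x)/|x|\to0$. By minimality and Fatou's lemma,
\[|x|\geq\liminf_{\xi'\downarrow\xi}\frac{I(\xi)-I(\xi')}{\xi'-\xi}
\geq2\int_0^H\frac{\xi a}{\sqrt{m-\xi^2a}}\de s.\]
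Let $s=|\theta|$ increase from $0$ to $H$ along a ray, while the position advances towards $x$ at the
rate $\xi a/\sqrt{m-\xi^2a}$ per unit of $s$. Then move at constant $\theta$ for the distance needed,
and come back symmetrically to $(x,0)$. Along this path, the length element equals
$\xi|\mathrm dx|+\sqrt{m-\xi^2a}\,|\mathrm ds|$. Its length is thus $\xi|x|+I(\xi)=D(x)$.
\end{proof}

The next lemma is a Harnack inequality with the sharp constant. It shows that a bounded
competition term does not affect flights at leading order.

\begin{lem}\label{lem:harnack}
Let $\eps,Q>0$. There is $R>0$ with the following property. Assume that $z,z'\in\R^{N+P}$ are joined
by a path in $\{|\theta|\geq R\}$ of length at most $n$, a positive integer. Then there is
$\tau\in(0,\eps n]$ such that
\[v(t+\tau,z')\geq e^{-(1+\eps)n}v(t,z)\]
for every nonnegative solution of $\dr_tv=\mcl v-qv$ on $(t-1,+\infty)\times\R^{N+P}$ with
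$|q|\leq Q$. If the path lies in $\{|\theta|=H\}$, one can take $\tau=n/(2m(H))$.
\end{lem}

\begin{proof}
By cutting the path, it is enough to treat $n=1$, with $z=(x,\theta)$ and $\tau=1/(2m(\theta))$.
Suppose that the inequality fails along a sequence with $|\theta_j|\to\infty$. We centre the
variables at $(t_j,z_j)$. We measure time in units of $1/m$, the phenotype in units of
$1/\sqrt m$ and space in units of $\sqrt{a/m}$, all evaluated at $\theta_j$. By~\ref{B}, the
coefficients of the equation converge locally uniformly to those of $\dr_tv=\Delta v-v$ in
$\R^{N+P}$, and the metric converges to the Euclidean one. We obtain solutions $v_j$ and points
$y_j$ with
\[v_j(0,0)=1,\qquad|y_j|\leq1+o(1),\qquad v_j(1/2,y_j)<e^{-1-\eps}.\]
By the Harnack inequality, a subsequence converges locally uniformly in $\{s<1/2\}$ to a
nonnegative ancient solution $v$ of the limit equation, with $v(0,0)=1$.

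The sharp Harnack inequality for the heat equation~\cite{LY} states that a positive solution $f$ on
$(-s_0,s]\times\R^d$ satisfies
\[f(s,y)\geq\Big(\frac{s_0}{s_0+s}\Big)^{d/2}e^{-|y|^2/(4s)}f(0,0),\qquad s>0.\]
Letting $s_0\to+\infty$, we get $v(s,y)\geq e^{-s-|y|^2/(4s)}$. So there is $\delta>0$ such that, for
each $s\in(1/2-\delta,1/2)$ and all large $j$, we have $v_j(s,\cdot)\geq e^{-1-\eps/2}$ in the ball
$|y|\leq1+\delta$. We compare $v_j$, between the times $s$ and $1/2$, with the solution of the
Dirichlet problem in this ball. If $s$ is close enough to $1/2$, this gives
$\liminf v_j(1/2,y_j)>e^{-1-\eps}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:flight}
For $R>0$ and $\eps\in(0,\lambda)$, there is $C$ such that, for all $t$, $x$, $y$ and $|\theta|\leq R$,
\begin{equation}\label{eq:flight}
(\lambda-\eps)\big(T(y)-t\big)\leq(1+\eps)D(x-y)-\log u(t,x,\theta)+C.
\end{equation}
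Moreover, there are $C>0$ and $c_1\in(0,\lambda/4]$ such that
\begin{equation}\label{eq:rho}
T(y)\leq T(x)+\frac2\lambda D(x-y)+C,\qquad\rho(t,x)\leq Ce^{c_1(t-T(x))}.
\end{equation}
\end{lem}

\begin{proof}
Let $\eps'=\eps/(1+\lambda)$. We follow the path of Lemma~\ref{lem:D}, using
Lemma~\ref{lem:harnack} on its middle part and the ordinary Harnack inequality at both ends. This
gives
\[u(t,x,\theta)\leq Ce^{(1+\eps')D(x-y)}u(t+\tau,y,0),\qquad\tau\leq\eps'D(x-y)+C.\]
For bounded $|x-y|$, the ordinary inequality suffices. Now~\eqref{eq:flight} follows from
Lemma~\ref{lem:T}~$(ii)$, and the first inequality in~\eqref{eq:rho} from Lemma~\ref{lem:T}~$(i)$.

By~\ref{B}, $\mcl e^{-\ell(|\theta|)/2}\leq0$ for large $|\theta|$. Arguing as in Lemma~\ref{lem:bound},
we get $u\leq Ce^{-\ell(|\theta|)/2}$. On the other hand, we can apply Lemma~\ref{lem:harnack} with
$\eps=1$ along a radial segment in $\theta$, and then Lemma~\ref{lem:T}~$(ii)$. We find
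\[u(t,x,\theta)\leq Ce^{(2+\lambda)\ell(|\theta|)+\frac\lambda2(t-T(x))}.\]
A geometric mean of these two bounds, with a small weight on the second, yields
$u\leq Ce^{-\ell(|\theta|)/4+c_1(t-T(x))}$. It remains to integrate in $\theta$.
\end{proof}

The opposite estimate comes from the method of exponential weights of Agmon and
Davies~\cite{Agm,Dav}.

\begin{lem}\label{lem:agmon}
Let $\eps\in(0,1/2)$. There are a locally Lipschitz function $\Phi(x,\theta)\geq0$ and a bounded,
compactly supported function $\chi(\theta)\geq0$ such that
\begin{equation}\label{eq:Phi}
(1-\eps)D(x)-C_R\leq\Phi\leq CD(x)+C_R\ \text{ in }\Sigma_R,\qquad
\Phi\geq\frac{1-\eps}2D(x)-C\ \text{ everywhere.}
\end{equation}
Moreover, with $S^\chi_t:=e^{t(\mcl-\chi)}$, we have $S^\chi_t\psi\leq e^{-t}\psi$ and, for $|\kappa|\leq1$,
\begin{equation}\label{eq:davies}
\|e^{\kappa\Phi}S_tf\|_2\leq e^{(\lambda+\eps)t}\|e^{\kappa\Phi}f\|_2,\qquad
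\|e^{\kappa\Phi}S^\chi_tf\|_2\leq e^{-t}\|e^{\kappa\Phi}f\|_2.
\end{equation}
\end{lem}

\begin{proof}
Let $W:=\eps/2+(1-\eps)^2m\,\omega(|\theta|)$, where $\omega$ is continuous and nondecreasing, equal to
$0$ on $[0,R_1]$ and to $1$ on $[R_1+1,+\infty)$. For large $R_1$, we have $r+W\leq0$ when
$|\theta|\geq R_1/2$. Take a partition $\zeta_1(\theta)^2+\zeta_2(\theta)^2=1$ with
$|\nabla\zeta_i|\leq C/R_1$, such that $\zeta_1$ is supported in $\{|\theta|\leq R_1\}$ and $\zeta_2$ in
$\{|\theta|\geq R_1/2\}$. Splitting a test function into $\zeta_1\phi$ and $\zeta_2\phi$, we obtain, in
the sense of quadratic forms,
\[\mcl+W\leq\lambda+\eps/2+C/R_1^2\leq\lambda+\eps\]
for large $R_1$. Since $r+W\to-\infty$, we can choose $\chi$ with $r+W-\chi\leq-1-\gamma$. This
gives the bound on $S^\chi_t\psi$.

Let $\Phi$ be the distance to $(0,0)$ in the metric $W(|\mathrm dx|^2/a+|\mathrm d\theta|^2)$. Then
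$a|\nabla_x\Phi|^2+|\nabla_\theta\Phi|^2\leq W$. If $v$ solves $\dr_tv=\mcl v$ in a ball with Dirichlet
condition, the function $g=e^{\kappa\Phi}v$ satisfies
\[\frac12\frac{\mathrm d}{\mathrm dt}\int g^2\leq\int\big((r+W)g^2-a|\nabla_xg|^2-|\nabla_\theta g|^2\big).\]
The same holds with $r-\chi$ in place of $r$. Letting the ball grow, we get~\eqref{eq:davies}.

To prove~\eqref{eq:Phi}, fix $H_1\geq R_1+1$ such that $\xi_{H_1}^2a\leq\eps/2$ on $[0,R_1+1]$.
Consider a path from $(0,0)$ to $(x,0)$. Let $H$ be the maximum of $|\theta|$ along it, and set
$\xi=\xi_{\max(H,H_1)}$ and $\xi'=(1-\eps)\xi$. Then $W\geq\xi'^2a$ along the path. By the
Cauchy-Schwarz inequality, its length element in the new metric is at least
$\xi'|\mathrm dx|+\sqrt{W-\xi'^2a}\,|\mathrm d\theta|$. The path crosses every level $|\theta|=s\in(0,H)$ at
least twice, so its length is at least
\[(1-\eps)\big(\xi|x|+I(\xi)\big)-2\ell(H_1)\geq(1-\eps)D(x)-C.\]
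This bounds $\Phi(x,0)$ from below. Lemma~\ref{lem:D} bounds it from above, as $W\leq Cm$. Finally,
\[|\Phi(x,\theta)-\Phi(x,0)|\leq\int_0^{|\theta|}\sqrt W\leq\Phi(x,\theta),\]
and~\eqref{eq:Phi} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Inequality~\eqref{eq:flight} at $(t,x,\theta)=(1,0,0)$ gives $(\lambda-\eps)T\leq(1+\eps)D+C_\eps$.
Conversely, $u(t)\leq S_tu_0$, so $\|e^\Phi u(t)\|_2\leq Ce^{(\lambda+\eps)t}$. At $t=T(x)$,
Lemma~\ref{lem:T}~$(i)$ and~\eqref{eq:Phi} then give $(\lambda+\eps)T(x)\geq(1-\eps)D(x)-C_\eps$.
\end{proof}

\section{Profile of the invasion (Theorem~\ref{thm:prof})}

We begin with two lemmas on the linearised equation. We say that a function $v$ is
\emph{tame} if, for all $t_1\in\R$ and $H,\eta>0$, there is $C$ such that
\[v\leq Ce^{(\lambda-\eta)t+\eta|x|}\qquad\text{for }t\leq t_1,\ |\theta|\leq H.\]
An entire solution with $T$ finite is tame, by Lemma~\ref{lem:T}~$(ii)$ and~\eqref{eq:rho}.

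\begin{lem}\label{lem:PL}
Let $\Omega$ be an open subset of $(-\infty,t_1)\times\Sigma_H$. Let $w\in C^0(\overline\Omega)$ be tame,
with $\dr_tw\leq\mcl w$ in $\Omega$ and $w\leq0$ on $\dr\Omega\cap\{t<t_1\}$. Then $w\leq0$.
\end{lem}

\begin{proof}
Since $k_{H+1}(0)<\lambda$, there is $\eta_0>0$ such that $k_{H+1}(p)\leq\lambda-\eta_0$ for the $2N$
vectors $p=\pm\eta_0e_i$. The sum over these vectors
\[B:=e^{(\lambda-\eta_0)t}\sum_pe^{-p\cdot x}\phi_{H+1,p}\]
is a supersolution, positive in $\overline\Omega$. As $w$ is tame, $w^+/B\to0$ at infinity in
$\Omega$. The maximum principle in bounded sets gives $w\leq\delta B$ for every $\delta>0$.
\end{proof}

\begin{lem}\label{lem:linear}
Every tame nonnegative solution of $\dr_tv=\mcl v$ in $\R\times\R^{N+P}$ is $1$-periodic in~$x$.
\end{lem}

\begin{proof}
Let $h\in\Z^N$. For large $H$, we have $\xi_H|h|\leq1$, so Lemma~\ref{lem:harnack} gives
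\[v(t,x,\theta)\leq e^2\,v\Big(t+\frac1{2m(H)},x+h,\theta\Big)\qquad\text{for }|\theta|=H.\]
By Lemma~\ref{lem:PL}, this inequality extends to $|\theta|\leq H$. Letting $H\to+\infty$, we get
$v(t,x+h,\theta)\geq e^{-2}v(t,x,\theta)$.

Let $c\in[e^{-2},1]$ be the largest constant such that $v(t,x+h,\theta)\geq c\,v(t,x,\theta)$ for all such
$v$ and all $h\in\Z^N$. Fix $v$, $h$ and $(t,x,\theta)$, and set
\[f_j:=v(t,x+jh,\theta),\qquad g_j:=f_{j+1}-cf_j.\]
The function $v(\cdot,\cdot+h,\cdot)-cv$ is again a tame nonnegative solution. Hence $g_0\geq cg_j$
for all~$j$. As $f_j\geq cf_0$,
\[g_0\geq\frac cn\sum_{j=0}^{n-1}g_j\geq c^2(1-c)f_0-\frac{cf_0}n.\]
Letting $n\to\infty$, we see that the constant $c+c^2(1-c)$ is admissible too. Therefore $c=1$.
\end{proof}

We also need the periodic principal eigenfunction $\varphi$, obtained as a limit of the
$\phi_{R,0}$. It satisfies $\mcl\varphi=\lambda\varphi$, and $0<\varphi\leq C\psi$ by~\eqref{eq:psi} and the
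maximum principle. Since $r\to-\infty$, the self-adjoint operator $\mcl$ on
$L^2(\R^N/\Z^N\times\R^P)$ has compact resolvent. Its largest eigenvalue $\lambda$ is simple, and we
call $\lambda_2<\lambda$ the next one. Finally,~\eqref{eq:psi} implies $\mcl\psi\leq C\varphi$. Thus
$S_t\psi\leq\psi+Ce^{\lambda t}\varphi$, which gives
\begin{equation}\label{eq:St}
\|S_tf\|\leq Ce^{\lambda t}\|f\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prof}]
In Steps 1 to 3, $u$ is an entire solution with $T$ finite. Duhamel's formula and the bound
$S^\chi_t\psi\leq e^{-t}\psi$ give
\begin{equation}\label{eq:core}
u(t)\leq\int_0^{+\infty}S^\chi_s\big[\chi u(t-s)\big]\de s.
\end{equation}
By~\eqref{eq:flight}, the increments of $\lambda T$ are at most about $D$. The main step is to
improve this by a fixed factor.

\paragraph{Step 1. The increments of $\lambda T$ are at most $D/2+C$.}
We show that
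\begin{equation}\label{eq:half}
\lambda\big(T(x+h)-T(x)\big)\leq\tfrac12D(h)+C\qquad\text{for all }x\in\R^N,\ h\in\Z^N.
\end{equation}
All constants below are uniform over entire solutions. After a translation, we may thus assume
$x=0$ and $T(0)=0$. It is enough to consider large $L:=|h|$. We set
\[\Lambda:=D(L),\qquad d:=K\Lambda.\]
We choose first $K$ large, then $\eps$ small, and finally $L$ large. Constants denoted by $C$ do not
depend on these three parameters.

By~\ref{C}, there is $\beta\in(0,1)$ such that $D(sL)\leq2s^\beta\Lambda$ for all $s\geq1$ and all large
$L$. Fix $K_1\geq1$ with $2K_1^{\beta-1}\leq1/4$, and require $K\geq K_1$.

We first locate an earlier point which accounts for the population present at $(0,0)$. We use
$u(0)\leq S_du(-d)$, then~\eqref{eq:core} and~\eqref{eq:davies}:
\[c_\eps\leq\|e^{-\Phi}u(0)\|_2\leq e^{(\lambda+\eps)d}\sup_{t\leq-d}\|e^{-\Phi}\chi u(t)\|_2.\]
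By Lemma~\ref{lem:D}, $e^{-\eps D}\in L^2(\R^N)$. Hence there are $t_1\leq-d$, $y\in\R^N$ and
$\theta_1\in\operatorname{supp}\chi$ such that
\begin{equation}\label{eq:source}
\log u(t_1,y,\theta_1)\geq-(\lambda+\eps)d+(1-2\eps)D(y)-C_\eps.
\end{equation}
As $u$ is bounded, it follows that $D(y)\leq Cd$ for large $L$. We claim that
\begin{equation}\label{eq:claim}
(\lambda-\eps)T(h)\leq\big(\tfrac13+CK\eps\big)\Lambda+C_\eps.
\end{equation}
For $\eps$ small enough, this implies~\eqref{eq:half}.

\medskip\noindent\emph{First case: $|y|\geq K_1L$.} The flight from $y$ to $0$ can then be cheaply
redirected to $h$. Indeed, by concavity,
\[D(y-h)-D(y)\leq L\,\frac{D(K_1L)}{K_1L}\leq\frac\Lambda4.\]
We apply~\eqref{eq:flight} from the point $(t_1,y,\theta_1)$ to the position $h$. Together
with~\eqref{eq:source}, this gives~\eqref{eq:claim}.

\medskip\noindent\emph{Second case: $|y|<K_1L$.} The point $(t_1,y)$ is then far ahead of the
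occupied region, and we compare $u$ with a translate of itself. Define $H$ by
$\xi_H=\Lambda/(4L)$. It tends to $+\infty$ with $L$, so $H>|\theta_1|$. By Lemma~\ref{lem:harnack},
there is $\tau\in(0,\eps\Lambda]$ such that $\tilde u(t,x,\theta):=u(t+\tau,x+h,\theta)$ satisfies
\begin{equation}\label{eq:top}
u\leq e^{3\Lambda/10}\,\tilde u\qquad\text{for }|\theta|=H.
\end{equation}
Let $C_1:=\max\{1,\sup(r+m/4)\}$, and consider
\[\Omega:=\Big\{t<t_1,\ \ |\theta|<H,\ \ \frac{\xi_H}2|x-y|_\infty<C_1(t_1-t)+2\lambda d\Big\}.\]
In $\Omega$, we have $|t|\geq K\Lambda$ and $|x+h|\leq C|t|L/\Lambda$. Therefore
\[D(x+h)\leq C(|t|/\Lambda)^\beta\Lambda\leq CK^{\beta-1}|t|.\]
We now fix $K\geq4$ so large that the right-hand side is at most $\lambda|t|/8$.
By~\eqref{eq:rho}, the total density $\tilde\rho$ of $\tilde u$ then satisfies
$\tilde\rho\leq\omega(t):=Ce^{c_1t/2}$ in $\Omega$. For large $L$, $\int_{-\infty}^{t_1}\omega\leq1$. So
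\[v:=\tilde u\,\exp\int_{-\infty}^t\omega\]
is a supersolution of $\dr_tv=\mcl v$ in $\Omega$, with $\tilde u\leq v\leq e\,\tilde u$.

Since $\xi_H^2a\leq m$ for $|\theta|\leq H$, another supersolution is
\[B:=C_0\sum_{i=1}^N\sum_\pm\exp\Big(C_1(t-t_1)\pm\frac{\xi_H}2(x_i-y_i)-2\lambda d\Big).\]
On the part of $\dr\Omega$ where $t<t_1$ and $|\theta|<H$, we have $B\geq C_0\geq u$. In view
of~\eqref{eq:top}, Lemma~\ref{lem:PL} applies to $u-e^{3\Lambda/10}v-B$. It gives
\[u(t_1,y,\theta_1)\leq e^{1+3\Lambda/10}\,\tilde u(t_1,y,\theta_1)+2NC_0e^{-2\lambda d}.\]
By~\eqref{eq:source}, the last term is at most half of the left-hand side for large $L$. Hence
\[u(t_1+\tau,y+h,\theta_1)\geq e^{-\Lambda/3}u(t_1,y,\theta_1).\]
We apply~\eqref{eq:flight} from the point $(t_1+\tau,y+h,\theta_1)$ to the position $h$. Together
with~\eqref{eq:source}, this gives~\eqref{eq:claim} again.

\paragraph{Step 2. A solution of the linearised equation above $u$.}
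We now use Lemma~\ref{lem:agmon} with $\eps=\min\{1/10,c_1/4\}$. The following estimates hold for $t$
bounded above and for every $\eta\in(0,c_1/4]$. By~\eqref{eq:half}, Lemma~\ref{lem:T}~$(ii)$
and~\eqref{eq:rho},
\[\chi u\leq C_\eta\,\chi\,e^{(\lambda-\eta)t+D(x)/2},\qquad
\rho\leq Ce^{c_1t+D(x)/8}\leq Ce^{c_1t+\Phi/3}.\]
On the support of $\chi$, we have $\frac23\Phi\geq\frac35D-C$. So~\eqref{eq:core}
and~\eqref{eq:davies} yield
\[\|e^{-2\Phi/3}u(t)\|_2\leq C_\eta e^{(\lambda-\eta)t},\qquad\text{whence}\qquad
\|e^{-\Phi}\rho u(t)\|_2\leq Ce^{(\lambda+3c_1/4)t}.\]
As $\sigma\to+\infty$, the function $S_\sigma u(t-\sigma)$ increases to
\begin{equation}\label{eq:ubar}
\bar u(t):=u(t)+\int_0^{+\infty}S_s\big[\rho u(t-s)\big]\de s.
\end{equation}
By~\eqref{eq:davies}, the integral converges, and
$\|e^{-\Phi}\bar u(t)\|_2\leq C_\eta e^{(\lambda-\eta)t}$. Thus $\bar u$ solves $\dr_t\bar u=\mcl\bar u$, and
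$\bar u(t)=S_s\bar u(t-s)$ by monotone convergence. Since $\Phi=o(|x|)$ in each $\Sigma_H$, the local
maximum principle shows that $\bar u$ is tame. By Lemma~\ref{lem:linear}, it is $1$-periodic in $x$.

\paragraph{Step 3. Uniqueness.}
Being tame and periodic, $\bar u$ is bounded by $C_\eta e^{(\lambda-\eta)t}$ on the support of $\chi$,
uniformly in $x$, for $t\leq0$. As $u\leq\bar u$, inequality~\eqref{eq:core} gives
$\|u(t)\|\leq C_\eta e^{(\lambda-\eta)t}$. By~\eqref{eq:ubar} and~\eqref{eq:St}, $\|\bar u(t)\|$ obeys the
same bound.

In $L^2(\R^N/\Z^N\times\R^P)$, the component of $\bar u(t)=S_s\bar u(t-s)$ orthogonal to $\varphi$ has
norm at most $C_\eta e^{\lambda_2s+(\lambda-\eta)(t-s)}$. Taking $\eta<\lambda-\lambda_2$ and $s\to+\infty$, we
see that it vanishes. So $\bar u=ce^{\lambda t}\varphi$, and $c>0$ because $u>0$. After a translation in
time, $c=1$. Then
\[u(t)=e^{\lambda t}\varphi-\int_0^{+\infty}S_s\big[\rho u(t-s)\big]\de s,\qquad\|u(t)\|\leq Ce^{\lambda t}.\]
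Let $u_1,u_2$ be two such solutions, and set $E(t):=\sup_{s\leq t}e^{-\lambda s}\|u_1(s)-u_2(s)\|$.
By~\eqref{eq:St}, $E(t)\leq Ce^{\lambda t}E(t)$. Hence $u_1=u_2$ for very negative times, and therefore
for all times. Applying this to $u$ and $u(\cdot,\cdot+h,\cdot)$ shows that $u$ is periodic.

\paragraph{Step 4. Existence and convergence.}
Let now $u$ solve~\eqref{eq:main}-\eqref{eq:IC}, and let $h_n\in\Z^N$ with $|h_n|\to\infty$. Then
$T(h_n)\to+\infty$. A subsequence of $u(t+T(h_n),x+h_n,\theta)$ converges to a solution defined for
all times. This limit satisfies~\eqref{eq:growth} and $M_{\lambda/2}(0,0)=\delta_{\lambda/2}$. So it is an
entire solution with $T(0)=0$, which completes the proof of $(i)$.

By Step~3, only one entire solution $U$ has $T(0)=0$, so the whole sequence converges to it. This
proves $(ii)$ for $|t-T(x)|\leq A$. For $t\leq T(x)-A$, both $u$ and $U(t-T(x))$ have a total density
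which is uniformly small when $A$ is large. Finally, for fixed $h$, the function
$M_{\lambda/2}(t+T(h_n),h_n+h)$ converges to the corresponding function for $U$. The latter does not
depend on $h$, and crosses $\delta_{\lambda/2}$ with positive slope at $t=0$. Hence
$T(h_n+h)-T(h_n)\to0$.
\end{proof}

\section{Long-time behaviour behind the front (Theorem~\ref{thm:wake})}

We use the following compactness property several times.

\begin{lem}\label{lem:compact}
Let $z_n\not\equiv0$ be real or complex solutions, for $t\leq0$, of
\[\dr_tz_n=(\mcl-\rho_n)z_n-v_n\int z_n\de\theta,\qquad0\leq\rho_n\leq C,\quad|v_n|\leq C\psi,\]
each with $\sup_t\|z_n(t)\|<+\infty$. After multiplication by constants and translation by elements
of $(-\infty,0]\times\Z^N$, a subsequence is bounded by a fixed multiple of $\psi$ and converges
locally uniformly to a nonzero function. The same holds if $r$ depends on $n$,
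satisfies~\ref{A} with fixed constants, and is locally bounded uniformly in $n$.
\end{lem}

\begin{proof}
Normalise $z_n$ by $\sup_{t,x}\|z_n(t,x,\cdot)\|_{L^1}=1$. Local estimates bound $z_n$ on
$\overline\Sigma_{R_0}$, uniformly in $n$. For $|\theta|\geq R_0$,~\eqref{eq:psi} and comparison give
$|z_n|\leq C\psi+C_ne^{-\gamma(t-t_0)}\psi$. Letting $t_0\to-\infty$, we get $|z_n|\leq C\psi$. We then
translate so that $\|z_n(0,x_n,\cdot)\|_{L^1}\geq1/2$ for some $x_n\in[0,1]^N$, and use interior
estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wake}, item $(i)$]
For a solution $u$, set $\mathcal E(t,x):=\|u(t,x,\cdot)-u^*(x,\cdot)\|_{L^1}$.

\paragraph{Step 1. The state $u^*$ is isolated.}
We claim that there is $\eps_1>0$ such that $u^*$ is the only entire solution with
$\mathcal E\leq\eps_1$ for $t\leq0$. Otherwise, there are entire solutions $u_n\neq u^*$ for which
$\sup_{t\leq0,x}\mathcal E\to0$. The differences $u_n-u^*$ satisfy the equation of
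Lemma~\ref{lem:compact}, with $v_n=u^*$ and $\rho_n\to\rho^*$ uniformly. The lemma produces a nonzero
bounded solution of~\eqref{eq:lin}, which contradicts stability. We may also assume
$\eps_1<\min\rho^*$, so that the zero solution is not within distance $\eps_1$ of $u^*$.

\paragraph{Step 2. The solution stays close to $u^*$.}
Let $u$ solve~\eqref{eq:main}-\eqref{eq:IC}. By Theorem~\ref{thm:prof}, for each $n$ there is $b_n$
such that
\[\|u(t,x,\cdot)-U(t-T(x),x,\cdot)\|_{L^1}\leq1/n\qquad\text{for }|x|\geq b_n,\ 1\leq t\leq T(x)+2n.\]
We claim that, for some $n$, we have $\mathcal E\leq\eps_1$ in
\[\mathcal R_n:=\{(t,x)\ /\ t\geq T(x)+n,\ |x|\geq nt+b_n\}.\]
If not, choose $(t_n,x_n)\in\mathcal R_n$ with $\mathcal E(t_n,x_n)>\eps_1$, and with $t_n$ within $1/n$
of the infimum of such times. Since $U(t)\to u^*$, we have $t_n\geq T(x_n)+2n$ for large $n$. Fix
$s>0$ and $y\in\R^N$. By Lemma~\ref{lem:T}~$(iii)$, the point $(t_n-s,x_n+y)$ belongs to
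$\mathcal R_n$ for large $n$, so $\mathcal E\leq\eps_1$ there. A limit of the translates by
$(t_n,\lfloor x_n\rfloor)$ is thus an entire solution with $\mathcal E\leq\eps_1$ for $t\leq0$, and with
$\mathcal E=\eps_1$ at some point. This contradicts Step~1.

\paragraph{Step 3. Conclusion.}
Take $c=2n$, and let $t_j\to+\infty$ and $|x_j|\geq ct_j$. If $t_j-T(x_j)$ is bounded above, the result
follows from Theorem~\ref{thm:prof}. If $t_j-T(x_j)\to+\infty$, every limit of the translates by
$(t_j,\lfloor x_j\rfloor)$ satisfies $\mathcal E\leq\eps_1$, hence equals $u^*$. As
$U(t_j-T(x_j))\to u^*$ too, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wake}, item $(ii)$]
Here $\varphi$ depends only on $\theta$, and $\lambda\varphi/(1+e^{-\lambda t})$ is an entire solution. By
Theorem~\ref{thm:prof}, it is $U$. So $u^*=\lambda\varphi$ and $\rho^*=\lambda$. Suppose
that~\eqref{eq:lin} has a nonzero solution $z$ for $t\leq0$, with $|z|\leq C\psi$.

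\paragraph{Step 1. Reduction to one Fourier mode.}
Choose $p$ in the support of the Fourier transform of $z(t,\cdot,\theta)$, for some $(t,\theta)$.
Convolving $z$ in $x$ with Schwartz functions, we obtain nonzero solutions $z_n$ whose Fourier
transforms in $x$ are supported within distance $1/n$ of $p$. Lemma~\ref{lem:compact} gives a
nonzero bounded solution whose transform is supported in $\{p\}$. It has the form
$e^{ip\cdot x}Z(t,\theta)$, with $|Z|\leq C\psi$ and
\[\dr_tZ=\mathcal AZ-\lambda\varphi\,\zeta(t),\qquad\zeta:=\int Z\de\theta,\qquad
\mathcal A:=\Delta_\theta+r_0-\lambda-|p|^2a.\]

\paragraph{Step 2. The case $p=0$.}
The component of $Z$ orthogonal to $\varphi$ decays exponentially forward in time and is bounded for
$t\leq0$, so it vanishes. Then $Z=\zeta\varphi$ and $\zeta'=-\lambda\zeta$. Boundedness for $t\leq0$ forces
$Z=0$, a contradiction.

\paragraph{Step 3. The case $p\neq0$.}
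Let $\mu:=|p|^2\inf a>0$. By~\eqref{eq:St}, $\|e^{s\mathcal A}f\|\leq Ce^{-\mu s}\|f\|$. Duhamel's formula
gives
\[Z(t)=-\lambda\int_0^{+\infty}e^{s\mathcal A}\varphi\;\zeta(t-s)\de s.\]
Integrating in $\theta$, we get $\zeta+J*\zeta=0$, where
$J(s):=\lambda\int e^{s\mathcal A}\varphi\de\theta$ for $s\geq0$. Since
$e^{s\mathcal A}\varphi\leq e^{-\mu s}\varphi$ and the semigroup is positive,
$0<J(s+s')\leq e^{-\mu s}J(s')$. Thus $J$ is continuous, decreasing and integrable. Its Laplace
transform satisfies, for $\operatorname{Re}\sigma\geq0$ and $\sigma\neq0$,
\[\operatorname{Re}\Big[\sigma\big(1+\hat J(\sigma)\big)\Big]
=\operatorname{Re}\sigma+\int_0^{+\infty}\big(1-\operatorname{Re}e^{-\sigma s}\big)\,(-\mathrm dJ(s))>0.\]
Also $1+\hat J(0)>0$. The Paley-Wiener theorem~\cite[Chapter~2, Theorem~4.1]{GLS} states that if
$J\in L^1(\R_+)$ and $1+\hat J$ has no zero in $\{\operatorname{Re}\sigma\geq0\}$, then $\delta_0+J$ has a
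convolution inverse in $\delta_0+L^1(\R_+)$. Hence $\zeta=0$ and $Z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wake}, item $(iii)$]
Let $r_n$ satisfy~\ref{B} and $|r_n-r_0|\leq m/n$. We show that $r_n$ is stable for large $n$. The
symbols $\lambda$, $U$, $u^*$ and $\mathcal E$ refer to $r_0$. Fix a ball whose Dirichlet eigenvalue
exceeds $\lambda/2$ for $r_0$, hence also for $r_n$ when $n$ is large. Theorem~\ref{thm:prof} then applies
to $r_n$ and provides a solution $U_n$. The constant $C_0$ of Lemma~\ref{lem:bound} does not depend
on $n$.

There is $\eps_2\in(0,\eps_1]$ such that, for large $n$, the following holds. The equation with
landscape $r_n$ has at most one entire solution with $\mathcal E\leq\eps_2$, and its linearisation at
such a solution has no nonzero solution bounded by a multiple of $\psi$ for $t\leq0$. Indeed, if
this failed, Lemma~\ref{lem:compact} would produce a nonzero bounded solution of~\eqref{eq:lin},
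contrary to item $(ii)$.

As long as the total density of $U_n$ stays below $\lambda/4$, its integral against the Dirichlet
eigenfunction of the ball grows at rate at least $\lambda/4$. We may therefore normalise $U_n$ so that
its total density first reaches $\lambda/4$ at time $0$. The same growth estimate shows that the limit
of any subsequence of $U_n$ has $\inf\rho=0$. So $U_n$ converges to the corresponding translate of~$U$.

Take $A$ such that this translate satisfies $\mathcal E\leq\eps_2/2$ for $t\geq A$. For large $n$, $U_n$
satisfies $\mathcal E\leq\eps_2$ for all $t\geq A$. Otherwise, the first times at which
$\max_x\mathcal E=\eps_2$ would tend to $+\infty$, and translating by them would contradict the isolation
of $u^*$.

Fix such an $n$. Every limit of $U_n(\cdot+t_j)$ with $t_j\to+\infty$ is an entire solution with
$\mathcal E\leq\eps_2$. There is only one such solution, so it is stationary and $U_n(t)$ converges to it.
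By the choice of $\eps_2$, the landscape $r_n$ is stable.
\end{proof}

\end{document}
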